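\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ques}[theo]{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\title{The negative $K$-groups of rings with two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which sequences of abelian groups are the negative $K$-groups of a ring with two prime ideals: $K_{-1}$ must be free, $K_{-2}$ must be torsion-free, and there is no other condition. We also construct a coherent domain $R$ of Krull dimension 1 with $K_{-n}(R) \neq 0$ and $NK_{-n}(R) \neq 0$ for every $n \geq 1$.
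\end{abstract}

Weibel's conjecture \cite[Questions 2.9]{Wei80}, proved by Kerz, Strunk and Tamme \cite[Thm.B]{KST18}, has two halves. If $R$ is a commutative noetherian ring of Krull dimension $d$, then $K_{-n}(R) = 0$ for $n > d$, and $K_{-n}(R) = K_{-n}(R[T_1, \dots, T_r])$ for $n \geq d$. For arbitrary commutative rings the vanishing still holds beyond the valuative dimension, \cite{KST25}, but it can fail beyond the Krull dimension. For each $d \geq 2$, Kelly \cite{Kel26} has constructed a ring with exactly two primes and $K_{-d} \cong \ZZ$. His examples raise the following question.

\begin{ques}
Which sequences of abelian groups are the negative $K$-groups of a commutative ring with exactly two primes?
\end{ques}

We answer it completely.

\begin{theo} \label{theo:main}
Let $G_1, G_2, \dots$ be abelian groups. There is a commutative ring $R$ with exactly two primes and
\[ K_{-n}(R) \cong G_n \qquad \textrm{for all } n \geq 1 \]
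if and only if $G_1$ is free and $G_2$ is torsion-free.

In that case $R$ can be taken to be a local domain containing any given field, and to be normal if $G_1 = 0$. If the $G_n$ are countable and vanish for $n > d$, where $d \geq 1$, then $R$ can in addition be taken to have valuative dimension at most $d$.
\end{theo}

Both directions rest on a formula. Let $R$ be a one-dimensional local domain with fraction field $F$, and fix a nonzero nonunit $t$, so that $F = R[1/t]$. Put
\[ M(R) = \{ \textrm{valuations } v : F \to \RR \cup \{\infty\} \mid v(R) \geq 0,\ v(t) = 1 \}, \]
with the topology of pointwise convergence. Each $f \in F^*$ has $t^N f^{\pm 1} \in R$ for some $N$. So $M(R)$ is closed in a product of compact intervals, and is compact Hausdorff.

\begin{theo} \label{theo:formula}
Let $n \geq 1$. For every one-dimensional local domain $R$,
\[ K_{-n}(R) \cong \tH^{n-1}(M(R), \ZZ), \]
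where the right side is reduced \v{C}ech cohomology. For every qcqs scheme $X$ of Krull dimension at most one, $K_{-n}(X) \cong H^n_{\cdh}(X, \ZZ)$.
\end{theo}

One might hope that coherence restores the vanishing, or that the second half of the conjecture needs no finiteness hypothesis. A single ring rules out both, in all degrees. Write $NK_i(R) = K_i(R[T])/K_i(R)$.

\begin{theo} \label{theo:coherent}
There is a countable coherent local domain $R$ of Krull dimension one such that, for every $n \geq 1$, the group $K_{-n}(R)$ has $\ZZ$ as a direct summand and $NK_{-n}(R) \neq 0$.
\end{theo}

\begin{rema}
Kelly's theorem is contained in the case of Theorem~\ref{theo:main} where $G_d = \ZZ$ and the other groups are zero. The theorem also says that a ring with two primes can have $K_{-3} \cong \ZZ/2$, but never $K_{-2} \cong \ZZ/2$. When $G_d \neq 0$ the bound on the valuative dimension is optimal, by the vanishing recalled above. We do not know whether that bound needs countability, nor exactly which sequences occur for coherent rings.
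\end{rema}

\emph{Some topology.} Theorem~\ref{theo:formula} says that negative $K$-theory sees $\Spec R$ as the suspension of $M(R)$. We show that every nonempty compact Hausdorff space is some $M(R)$. Theorem~\ref{theo:main} then becomes a statement about such spaces: $\tH^0$ is free, $H^1$ is torsion-free, and the groups are otherwise arbitrary.

\emph{Sketch of the proofs.} In dimension one, $t$ lies in the Jacobson radical of every ring $A$ with $R \subseteq A \subsetneq F$, so the relative group $K_0(A, t)$ vanishes for all of them at once. The Mayer--Vietoris sequences of the pairs $A[f], A[f^{-1}]$ carry this information down one degree at a time, and reduce Theorem~\ref{theo:formula} to the case of valuation rings. To realise a compact space $M$, we embed it in a product of real lines, read its points as monomial valuations, and take as maximal ideal the functions on which all these valuations are positive. The coherent ring is a subring of one of these. It is a union of Cohen--Macaulay rings, chosen so that modulo $t$ it is a flat colimit of artinian rings.

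\emph{Earlier work.} The idea of placing a sphere inside a ring with two primes by toric methods is Kelly's, and it is the starting point of Section~\ref{sec:groups}. For noetherian schemes the second formula of Theorem~\ref{theo:formula} is a case of \cite[Thm.B, Cor.D]{KST18}, and the calculation for curves goes back to Bass \cite[XII.10.4]{Bas68}. Dahlhausen \cite{Dah19} identified the bottom continuous $K$-group of a rigid space with the top cohomology of its Berkovich space. These results describe the lowest possible degree, whereas Theorem~\ref{theo:formula} describes every negative degree. Its proof borrows the use of Laurent covers from Tate's acyclicity theorem, and the passage to valuation rings is of a kind familiar from \cite{BM21}. The quadratic form in Section~\ref{sec:groups} is a classical device from the theory of holomorphy rings, \cite{Roq73}. Lemma~\ref{lemm:spaces} may be known to topologists, but we know no reference. The first coherent one-dimensional local domain whose integral closure is not Pr\"ufer is due to Tran, Vo and Nguyen \cite{TVN26}, answering a question of Vasconcelos. The ring of Theorem~\ref{theo:coherent} is necessarily another such domain, and what we add is its $K$-theory.

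\emph{Conventions.} Rings are commutative. Cohomology of a space means sheaf cohomology, with coefficients $\ZZ$ unless stated otherwise. On compact Hausdorff spaces it agrees with \v{C}ech cohomology and turns cofiltered limits into colimits. We write $K$ for nonconnective $K$-theory and $K(A, I)$ for the fibre of $K(A) \to K(A/I)$. A spectrum is connective if its negative homotopy groups vanish. We use the following facts.
\begin{enumerate}
\item[(K1)] $K$ satisfies Zariski descent on qcqs schemes and commutes with filtered colimits of rings, \cite{TT90}.
\item[(K2)] If $I$ lies in the Jacobson radical of $A$, then $K_0(A, I) = 0$ and $K_1(A, I) = 1 + I$. If $I$ is nil, then $K_i(A, I) = 0$ for $i \leq 0$. The total fibre of $K$ on a Milnor square is connective. See \cite[II.2, III.2, III.4]{Wei13}.
\item[(K3)] The $K$-theory of a valuation ring is connective, \cite[Thm.1.3]{KM18}.
\item[(K4)] If $A$ is noetherian, $t \in A$, and $Y \to \Spec A$ is proper and an isomorphism over $A[1/t]$, then $\{K_i(A, t^m)\}_m \to \{K_i(Y, t^m)\}_m$ is an isomorphism of pro-groups for all $i$, \cite[Thm.A]{KST18}.
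\end{enumerate}

\section{A formula for dimension one} \label{sec:formula}

Theorem~\ref{theo:formula} consists of Propositions~\ref{prop:M} and~\ref{prop:cdh}. Let $R, F, t$ be as in the definition of $M(R)$. An \emph{overring} is a ring $A$ with $R \subseteq A \subseteq F$. For $f \in F^*$ we call
\[ \xymatrix@R=1.2em{ A \ar[r] \ar[d] & A[f] \ar[d] \\ A[f^{-1}] \ar[r] & A[f, f^{-1}] } \]
a \emph{Laurent square}. Every nonzero prime of an overring contains $t$, so (K2) gives
\begin{equation} \label{equa:K0}
K_0(A, t) = 0 \qquad \textrm{for every overring } A \neq F.
\end{equation}
If $V \neq F$ is a valuation overring, then $V/t$ is local and its reduction is a valuation ring. So (K2) and (K3) give
\begin{equation} \label{equa:KV}
K_{-n}(V, t) = 0 \qquad \textrm{for all } n \geq 0.
\end{equation}

\begin{prop} \label{prop:M}
For all $n \geq 1$ we have $K_{-n}(R) \cong \tH^{n-1}(M(R))$.
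\end{prop}

\begin{proof}
For an overring $A$, let $Z(A)$ be the Riemann--Zariski space of valuation rings of $F$ containing $A$. It is a spectral space, and the $Z(A[f_1, \dots, f_s])$ form a basis of quasi-compact opens. Put $Z = Z(R)$. The generic point $\{F\} = Z(R[1/t])$ is open. Let $j$ be its inclusion and $Z^\circ$ its complement, which is nonempty.

\emph{The group $K_{-n}(R)$ is $\tH^{n-1}(Z^\circ)$.}
For a nonempty open $U \subseteq Z$ let $\OO(U) = \bigcap_{V \in U} V$. The presheaf of spectra $U \mapsto \tau_{\leq 0} K(\OO(U), t)$ has stalk $\tau_{\leq 0} K(V, t)$ at $V$. This is $\ZZ$ for $V = F$ and zero otherwise, by \eqref{equa:KV}. Its sheafification is therefore $j_!\ZZ$. We obtain natural maps
\[ \rho : K(A, t) \to E(A) := R\Gamma(Z(A), j_!\ZZ) \]
for the overrings $A$ of finite type over $R$. Both sides commute with directed unions, the right side because cohomology turns cofiltered limits of spectral spaces along spectral maps into colimits, \cite[0A37]{stacks}. So $\rho$ extends to all overrings.

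The opens $Z(A[f])$ and $Z(A[f^{-1}])$ cover $Z(A)$ and meet in $Z(A[f, f^{-1}])$, so $E$ sends Laurent squares to cartesian squares. If $V \neq F$ is a valuation overring, then $Z(V) = \Spec V$ and $Z(V) \cap Z^\circ = \Spec V/t$ are both irreducible, so $E(V) = 0$. Lemma~\ref{lemm:compare} below now applies. As $Z$ is irreducible, it gives
\[ K_{-n}(R, t) \cong H^n(Z, j_!\ZZ) \cong \tH^{n-1}(Z^\circ). \]
The reduction of $R/t$ is a field, so $K_{-n}(R, t) = K_{-n}(R)$.

\emph{The spaces $Z^\circ$ and $M(R)$ have the same cohomology.}
For $V \in Z^\circ$ the prime $\sqrt{tV}$ has height one. Let $r(V) \in M(R)$ be the normalised valuation of the localisation of $V$ at this prime. Then
\begin{equation} \label{equa:sandwich}
r(V)(f) > 0 \quad \Longrightarrow \quad f \in V \quad \Longrightarrow \quad r(V)(f) \geq 0.
\end{equation}
The sets $U_f = \{w \mid w(f) > 0\}$ form a subbasis of $M(R)$, since for integers $a$ and $b > 0$ the condition $w(f) > a/b$ says that $w(f^b/t^a) > 0$. By \eqref{equa:sandwich},
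\[ r^{-1}(U_f) = \bigcup_{N \geq 1} Z^\circ \cap Z(R[f^N/t]) \ \subseteq\ Z^\circ \cap Z(R[f]). \]
So $r$ is continuous. Fix $v \in M(R)$. If $v(f) > 0$ then $v(f^N/t) > 0$ for large $N$. Hence the preimages of the neighbourhoods of $v$, and the quasi-compact opens $Z^\circ \cap Z(R[f_1, \dots, f_s])$ with all $v(f_i) > 0$, are mutually cofinal. By \cite[0A37]{stacks} again, the stalk of $Rr_*\ZZ$ at $v$ is the cohomology of their intersection $r^{-1}(v)$. This fibre is irreducible, its generic point being the valuation ring of $v$. So $Rr_*\ZZ = \ZZ$.
\end{proof}

\begin{lemm} \label{lemm:compare}
Let $E$ be a functor from overrings to spectra with no positive homotopy groups, and let $\rho : K(-, t) \to E$ be a natural transformation. Suppose that
\begin{enumerate}
\item $E$ commutes with directed unions and sends Laurent squares to cartesian squares,
\item $E(V) = 0$ for each valuation overring $V \neq F$, and $\rho$ identifies $E(F)$ with $\tau_{\leq 0} K(F) = \ZZ$.
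\end{enumerate}
Then the fibre $\Phi$ of $\rho$ satisfies $\pi_{-n}\Phi(A) = 0$ for all $A$ and all $n \geq 0$. In particular, $\rho$ is an isomorphism on negative homotopy groups.
\end{lemm}

\begin{proof}
\emph{The total fibre of $K(-, t)$ on a Laurent square is connective.}
Choose $N$ with $t^N f^{\pm 1} \in A$. The square is the directed union of the corresponding squares for the finitely generated subrings $B \subseteq A$ containing $t$ and $t^N f^{\pm 1}$, so it suffices to treat these. The scheme
\[ Y = \Spec B[f] \cup \Spec B[f^{-1}] \]
is the blowup of $\Spec B$ in $(t^N, t^N f)$, and is an isomorphism over $B[1/t]$. Let $D_m$ be the fibre of $K(B, t^m) \to K(Y, t^m)$. By Zariski descent, the total fibre in question is $D_1$. The cofibre of $D_m \to D_1$ is the fibre of
\begin{equation} \label{equa:nil}
K(B/t^m, t) \to K(Y/t^m, t).
\end{equation}
By (K2) the source has no homotopy in degrees $\leq 0$. The same is true of the target. Indeed, by (K2) and Mayer--Vietoris it is connective, and its $\pi_0$ is the cokernel of the multiplication map
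\[ (1 + tB[f]) \times (1 + tB[f^{-1}]) \to 1 + tB[f, f^{-1}], \]
with each ring taken modulo $t^m$. Any $b \in B[f, f^{-1}]$ is a sum $b_+ + b_-$ with $b_\pm \in B[f^{\pm 1}]$, and $1 + t^i b \equiv (1 + t^i b_+)(1 + t^i b_-)$ modulo $t^{i+1}$ for $i \geq 1$. So the cokernel is zero.

Thus the fibre of \eqref{equa:nil} is connective, and $\pi_{-n} D_m \to \pi_{-n} D_1$ is surjective for all $m, n \geq 1$. The pro-group $\{\pi_{-n} D_m\}_m$ is zero by (K4). Hence $\pi_{-n} D_1 = 0$.

\emph{The groups $\pi_{-n}\Phi(A)$ vanish.}
We use induction on $n$, for all $A$ at once. The group $\pi_0\Phi(A)$ is the kernel of $K_0(A, t) \to \pi_0 E(A)$. It vanishes by \eqref{equa:K0} if $A \neq F$, and by hypothesis if $A = F$.

Let $n \geq 1$ and suppose $0 \neq \alpha \in \pi_{-n}\Phi(A)$. Since $\Phi$ commutes with directed unions, Zorn's lemma lets us enlarge $A$ so that $\alpha$ is still nonzero but dies in every strictly larger overring. Let $f \in F^*$. The total fibre of $\Phi$ on the Laurent square is connective, and $\pi_{1-n}\Phi(A[f, f^{-1}]) = 0$ by induction. So
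\[ \pi_{-n}\Phi(A) \to \pi_{-n}\Phi(A[f]) \oplus \pi_{-n}\Phi(A[f^{-1}]) \]
is injective, and maximality forces $f \in A$ or $f^{-1} \in A$. Hence $A$ is a valuation ring. But then $\pi_{-n}\Phi(A) = 0$ by \eqref{equa:KV} and the second hypothesis, a contradiction.
\end{proof}

The next proposition is not needed in the later sections. We use the cdh topology on qcqs schemes as in \cite[\S 2]{EHIK21}, and abbreviate $R\Gamma_{\cdh}(-, \ZZ)$ to $C$. The functor $C$ commutes with filtered colimits of rings. By noetherian approximation it is therefore nilinvariant and satisfies Mayer--Vietoris for closed covers of affine schemes. Henselian valuation rings give a conservative family of points for the cdh topology, \cite{GK15}. So by (K3) the cdh sheafification of $\tau_{\leq 0}K$ is $C$, and we have a rank map $K \to C$.

\begin{prop} \label{prop:cdh}
If $X$ is a qcqs scheme of Krull dimension at most one, then the rank map $K_{-n}(X) \to H^n_{\cdh}(X, \ZZ)$ is an isomorphism for all $n \geq 1$.
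\end{prop}

\begin{proof}
Let $\Psi$ be the fibre of $K \to C$. It suffices to show that $\Psi(X)$ is connective. Now $\Psi$ is a Zariski sheaf, and a spectral space of Krull dimension $\leq 1$ has homotopy dimension $\leq 1$, \cite[Thm.3.12]{CM21}. So it suffices to show that
\begin{equation} \label{equa:Psi}
\pi_{-n}\Psi(A) = 0 \qquad \textrm{for all } n \geq 0
\end{equation}
when $A$ is a local ring of dimension $\leq 1$. These groups are nilinvariant by (K2).

\emph{The case of a domain.}
We have $C(V) = \ZZ$ for every valuation ring $V$.\footnote{On the small Nisnevich site of $V$, the stalks of $C$ are its values on henselian valuation rings, which are $\ZZ$. So $C(V) = R\Gamma_{\mathrm{Nis}}(V, \ZZ)$. An affine \'etale $V$-scheme is a finite disjoint union of normal integral schemes, and fields have Nisnevich cohomological dimension zero. So $\ZZ$ is the derived pushforward of $\ZZ$ from the generic point, and has no higher cohomology.} In particular \eqref{equa:Psi} holds for fields. For a one-dimensional local domain $R$ and an overring $A$, let $E(A)$ be the fibre of $C(A) \to C(A/t)$. This functor satisfies the second hypothesis of Lemma~\ref{lemm:compare}. It satisfies the first by descent for the blowups $Y \to \Spec B$ in the proof of that lemma. So in the fibre sequence $\Phi(R) \to \Psi(R) \to \Psi(R/t)$, neither outer term has homotopy in degrees $\leq 0$.

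\emph{The general case.}
We use induction on $n$. For $n = 0$, use $K_0(A) = \ZZ$. Suppose $n \geq 1$ and $0 \neq \alpha \in \pi_{-n}\Psi(A)$. By Zorn's lemma we may pass to a quotient of $A$ and assume that $\alpha$ dies modulo every nonzero ideal. Then $A$ is reduced, and is not a domain. Choose nonzero $a, b$ with $ab = 0$, and put $I = (a)$, $J = (b)$. These are proper ideals with $I \cap J = 0$. The total fibre of $\Psi$ on the resulting Milnor square is connective, and $\pi_{1-n}\Psi(A/(I+J)) = 0$ by induction. So $\alpha$ survives in $A/I$ or in $A/J$, a contradiction.
\end{proof}

\section{A construction for prescribed groups} \label{sec:groups}

Let $k$ be a field containing a nonsquare $u$, let $I$ be a set, and put $F = k(t, x_i : i \in I)$. Each $m \in \RR^I$ defines a monomial valuation on $F$, given on polynomials by
\[ v_m \Bigl( \sum c_{a,b}\, t^a x^b \Bigr) = \min \{ a + \langle b, m \rangle \mid c_{a,b} \neq 0 \}. \]
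Its residue field $\kappa_m$ is the fraction field of the group ring $k[\Lambda_m]$, where
\[ \Lambda_m = \{ (a, b) \in \ZZ \oplus \ZZ^{(I)} \mid a + \langle b, m \rangle = 0 \}. \]
This group is free, so $\kappa_m$ is purely transcendental over $k$. For a nonempty compact subset $M \subseteq \RR^I$ set
\[ \m_M = \{ f \in F \mid v_m(f) > 0 \textrm{ for all } m \in M \}, \qquad R_M = k + \m_M. \]

\begin{prop} \label{prop:realise}
The ring $R_M$ is a one-dimensional local domain with fraction field $F$, and $m \mapsto v_m$ is a homeomorphism $M \cong M(R_M)$. If $M$ is connected then $R_M$ is normal. The valuative dimension of $R_M$ is at most $1 + \sup_{m \in M} \rank \Lambda_m$.
\end{prop}

\begin{proof}
\emph{The ring $R_M$ has two primes.}
If $c \in k^*$ and $f \in \m_M$, then $(c+f)^{-1} - c^{-1} \in \m_M$. So $R_M$ is local with maximal ideal $\m_M \ni t$. For $f \in F^*$ the function $m \mapsto v_m(f)$ is continuous. By compactness,
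\begin{equation} \label{equa:arch}
g \in \m_M,\ f \in F^* \qquad \Longrightarrow \qquad g^N/f \in \m_M \textrm{ for all large } N.
\end{equation}
Hence the fraction field is $F$, and every nonzero prime contains $\m_M$.

\emph{The space $M(R_M)$ is $M$.}
The map is a continuous injection of compact Hausdorff spaces. Suppose $w \in M(R_M)$ is not in its image. For each $m \in M$ there are $f \in F^*$ and integers $a$ and $b > 0$ with $v_m(f) < a/b < w(f)$. Then $g = f^b/t^a$ has $v_m(g) < 0 < w(g)$. By compactness we find $g_1, \dots, g_s \in F^*$ with
\[ w(g_i) > 0 \textrm{ for all } i, \qquad \min_i v_m(g_i) < 0 \textrm{ for all } m \in M. \]
Since $u$ is not a square in $\kappa_m$, we have $v_m(g_1^2 - u g_2^2) = 2\min(v_m(g_1), v_m(g_2))$. Also $w(g_1^2 - u g_2^2) > 0$. So we can replace $g_1, g_2$ by $g_1^2 - u g_2^2$, and after repeating this we have $s = 1$. Then $g_1^{-1} \in R_M$ and $w(g_1^{-1}) < 0$, a contradiction.

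\emph{The ring is normal if $M$ is connected.}
Let $f \in F$ be integral over $R_M$. For each $m \in M$ we have $v_m(f) \geq 0$, and the residue of $f$ in $\kappa_m$ is algebraic over $k$, so lies in $k$. The disjoint open sets $\{m \mid v_m(f - c) > 0\}$, for $c \in k$, therefore cover $M$. One of them is all of $M$, so $f \in R_M$.

\emph{The valuative dimension is bounded as stated.}
It is the supremum of the ranks of the valuation overrings. By \eqref{equa:sandwich}, a valuation overring other than $F$ is the preimage of a valuation ring of some $\kappa_m$ containing $k$. The rank of the latter is at most the transcendence degree of $\kappa_m/k$, which is $\rank \Lambda_m$.
\end{proof}

We will use N\"obeling's theorem that the group of bounded integer-valued functions on any set is free, \cite{Nob68}. In particular $H^0$ of a compact space is free.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
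\emph{The conditions are necessary.}
By nilinvariance we may assume that $R$ is reduced. Then it is either a product of two fields, with no negative $K$-groups, or a one-dimensional local domain. In the second case put $M = M(R)$ and apply Proposition~\ref{prop:M}. The group $K_{-1}(R) = \tH^0(M)$ is a summand of $H^0(M)$, so it is free. The group $K_{-2}(R) = H^1(M)$ is torsion-free, because $H^0(M, \ZZ) \to H^0(M, \ZZ/\ell)$ is surjective for every $\ell \geq 1$.

\emph{The conditions are sufficient.}
Lemma~\ref{lemm:spaces} below gives a nonempty compact Hausdorff space $M$ with $\tH^{n-1}(M) \cong G_n$ for all $n \geq 1$. It is connected if $G_1 = 0$. Embed it in some $\RR^I$. Given a field $k_0$, take $k = k_0(u)$ and $R = R_M$, and apply Propositions~\ref{prop:M} and~\ref{prop:realise}.

\emph{The valuative dimension can be made at most $d$.}
Under the additional hypotheses, the lemma provides a metrisable $M$ of covering dimension $\leq d-1$. Consider the complete metric space of continuous maps $M \to \RR^{2d-1}$. The embeddings form a dense $G_\delta$, and the maps missing a given affine subspace of dimension $d-1$ form a dense open set, \cite[Thm.V.2, proof of Thm.V.5]{HW41}. By Baire's theorem some embedding misses every such subspace defined over $\QQ$. If $\rank \Lambda_m \geq d$, then $m$ lies in a rational affine subspace of codimension $d$, that is, of dimension $d-1$. So for this embedding $\rank \Lambda_m \leq d-1$ for all $m \in M$.
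\end{proof}

\begin{lemm} \label{lemm:spaces}
Suppose $G_1$ is free and $G_2$ is torsion-free. Then there is a nonempty compact Hausdorff space $M$ with $\tH^q(M) \cong G_{q+1}$ for all $q \geq 0$. If the $G_n$ are countable and vanish for $n > d$, then $M$ can be chosen metrisable of covering dimension $\leq d-1$.
\end{lemm}

\begin{proof}
All spaces in this proof are compact Hausdorff. The \emph{compact wedge} of a family of pointed spaces is the subspace of their product where at most one coordinate differs from the base point. It is the limit of the finite wedges, so its reduced cohomology is the direct sum of those of the factors. Using compact wedges and suspensions, it suffices to realise one group $G$ in one degree $q \in \{0, 1, 2\}$, with no other reduced cohomology. For countable $G$ we also need the space to be metrisable of dimension $\leq q$. For $q = 0$ take a compact wedge of copies of $S^0$. For $q = 2$ fix a free resolution $0 \to P_1 \to P_0 \to G \to 0$, countable if $G$ is.

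\emph{Countable groups.}
For $q = 1$, write $G$ as the union of a sequence of finitely generated free groups. Realise the inclusions on $H^1$ by maps between finite wedges of circles, and take the limit.

For $q = 2$, choose bases $(e_i)$ of $P_0$ and $(e'_j)_{j = 1, 2, \dots}$ of $P_1$, and write $e'_j = \sum_i c_{ji} e_i$. Let $W_0, W_1$ be the compact wedges of circles indexed by these bases. Map the $i$th circle of $W_0$ to the loop which, for each $j$, runs $c_{ji}$ times around the $j$th circle of $W_1$ during the time $[2^{-j}, 2^{1-j}]$. Each coordinate of this map is constant on all but finitely many circles, so the map is continuous. It induces $P_1 \to P_0$ on $H^1$, and its mapping cone is the required space.

\emph{Arbitrary groups: a first approximation.}
If $P$ is torsion-free, its Pontryagin dual $\widehat{P}$ is a limit of tori, and $H^*(\widehat{P}) = \bigwedge^* P$. For $q = 1$ put $M_0 = \widehat{G}$. For $q = 2$ let $M_0$ be the mapping cone of $\widehat{P}_0 \to \widehat{P}_1$. Since $\bigwedge^* P_1 \to \bigwedge^* P_0$ is injective, this cone has $H^1 = 0$ and $H^2 = G$. In both cases it remains to remove the cohomology in degrees $> q$.

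Call a space $M$ over $M_0$ \emph{good} if $H^i(M_0) \to H^i(M)$ is bijective for $i \leq q$ and, in the case $q = 1$, the group $H^2(M)$ is torsion-free. The space $M_0$ is good, and so is a cofiltered limit of good spaces. We show below that any class $\alpha$ of degree $> q$ on a good space $M$ dies on some good space over $M$. Granting this, well-order these classes and kill them in turn, taking limits at limit ordinals. This gives a good space $M^+ \to M$ on which they all die. The limit of $\dots \to M_0^{++} \to M_0^+ \to M_0$ is then good and has no cohomology in degrees $> q$.

\emph{Killing a class of degree two when $q = 1$.}
We may assume $\alpha \neq 0$. Write $H^2(M) \cap \QQ\alpha = \bigcup_i \ZZ\alpha_i$ with $0 \neq \alpha_i = n_i\alpha_{i+1}$ and $n_i \geq 1$. Let $M_i \to M$, for $i \geq 1$, be the circle bundle with Chern class $\alpha_i$. Taking $n_i$th powers gives maps $M_{i+1} \to M_i$ over $M$. Let $M'$ be the limit. The Gysin sequences
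\[ 0 \to H^1(M) \to H^1(M_i) \to \ZZ \xrightarrow{\alpha_i} H^2(M) \to H^2(M_i) \to H^1(M) \]
show that the connected space $M'$ has the same $H^1$ as $M$. They also show that $H^2(M) \to H^2(M')$ has kernel $H^2(M) \cap \QQ\alpha$ and torsion-free cokernel. So $H^2(M')$ is torsion-free, and $M'$ is good.

\emph{Killing a class of degree at least three.}
The class $\alpha$ is pulled back along a map $\phi : M \to \Delta$ to a finite simplicial complex. Let $\Delta^{(2)}$ be the $2$-skeleton and put
\[ M' = \{ (m, y) \in M \times \Delta^{(2)} \mid \phi(m) \textrm{ and } y \textrm{ lie in a common closed simplex} \}. \]
The two maps $M' \to \Delta$ are linearly homotopic, so $\alpha$ dies on $M'$.

For a closed simplex $\tau$, let $Q_\tau$ be the $2$-skeleton of the union of the simplices containing $\tau$. That union is contractible, so $Q_\tau$ is simply connected and $H^2(Q_\tau)$ is free of finite rank. The fibre of $M' \to M$ over $m$ contains $Q_\tau$ whenever $\phi(m) \in \tau$, and equals it for the smallest such $\tau$. By the Leray spectral sequence and proper base change, $H^i(M) \to H^i(M')$ is bijective for $i \leq 1$, and identifies $H^2(M)$ with the classes in $H^2(M')$ vanishing on every fibre. Restriction to the subspaces $\phi^{-1}(\tau) \times Q_\tau$ therefore gives an exact sequence
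\[ 0 \to H^2(M) \to H^2(M') \to \bigoplus_\tau H^0(\phi^{-1}(\tau), H^2(Q_\tau)). \]
The last group is free by N\"obeling's theorem. So $H^2(M') = H^2(M) \oplus L$ with $L$ free.

If $q = 1$, then $M'$ is good. If $q = 2$, choose a basis of $L$ and let $M''$ be the fibre product over $M'$ of the corresponding circle bundles. On a connected space with $H^1 = 0$, the Gysin sequence shows that passing to a circle bundle with nontorsion Chern class preserves $H^1 = 0$ and divides $H^2$ by that class. By induction and passage to the limit, $H^1(M'') = 0$ and $H^2(M'') = H^2(M')/L$. So $M''$ is good.
\end{proof}

\section{A construction for coherent rings} \label{sec:coherent}

Let $F = \QQ(t, x_{n,j} : n \geq 1,\ 0 \leq j \leq n)$, and let $F_i$ be the subfield generated by $t$ and the $x_{n,j}$ with $n \leq i$. Put
\begin{gather*}
p_n = (x_{n,0} \cdots x_{n,n})^2, \qquad h_n = x_{n,0}^{2n+2} + \dots + x_{n,n}^{2n+2}, \qquad z_n = p_n/h_n, \\
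C_n = \QQ[x_{n,0}, \dots, x_{n,n}, z_n] \cong \QQ[x_{n,0}, \dots, x_{n,n}, z]/(z h_n - p_n), \\
S_n = \Bigl\{ a \in \RR^{n+1} \Bigm| \min_j a_j = 1,\ \sum_j a_j = n+2 \Bigr\}, \qquad S = \prod_{n \geq 1} S_n.
\end{gather*}
Thus $S_n$ is the boundary of an $n$-simplex. Let $R_S = \QQ + \m_S$ be the ring of Section~\ref{sec:groups}. Its maximal ideal contains $t$ and the $x_{n,j}$. It also contains $z_n$, since $v_m(z_n) = 2$ for all $m \in S$. Theorem~\ref{theo:coherent} follows from the next proposition.

\begin{prop}
There is a coherent one-dimensional local domain $R \subseteq R_S$ such that, for all $n \geq 1$, the group $K_{-n}(R)$ has $\ZZ$ as a direct summand and $NK_{-n}(R) \neq 0$.
\end{prop}

\begin{proof}
Suppose $(A, \m_A)$ is a local subring dominated by $R_S$, and $f_1, \dots, f_s \in \m_S$. Write $A\langle f_1, \dots, f_s \rangle$ for the localisation of $A[f_1, \dots, f_s]$ at its intersection with $\m_S$, which is the ideal $(\m_A, f_1, \dots, f_s)$. This ring is again dominated by $R_S$. Recall also that for a regular sequence $b, a_1, \dots, a_s$ in $A$,
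\begin{equation} \label{equa:chart}
A[a_1/b, \dots, a_s/b] \cong A[y_1, \dots, y_s]/(b y_1 - a_1, \dots, b y_s - a_s),
\end{equation}
by \cite[0BIQ]{stacks}.

List the elements of $F^*$, with repetitions allowed, as $g_1, g_2, \dots$ with $g_i \in F_i$. Starting from $A_0 = \QQ[t]_{(t)}$, we construct Cohen--Macaulay local rings $A_i$, essentially of finite type over $\QQ$, with fraction field $F_i$ and dominated by $R_S$. The passage from $A_{i-1}$ to $A_i$ has three steps.
\begin{enumerate}
\item Put $A_i' = A_{i-1}\langle x_{i,0}, \dots, x_{i,i}, z_i \rangle$. This is a localisation of $A_{i-1} \otimes_\QQ C_i$. So it is flat over $A_{i-1}$, and Cohen--Macaulay of dimension at least two.

\item Let $c \in A_i'$ be a denominator of $g_i$. By prime avoidance there is a nonunit $b \in A_i'$ lying in no minimal prime of $(t)$, and in every minimal prime of $(c)$ that does not contain $t$. Then $b, t$ is a regular sequence and $g_i \in A_i'[1/tb]$. Put
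\[ A_i'' = A_i'\langle t^N/b \rangle \]
for a large $N$. We have $g_i \in A_i''[1/t]$. By \eqref{equa:chart}, the ring $A_i''$ is Cohen--Macaulay, and $A_i''/t$ is a localisation of the quotient of $(A_i'/t)[y]$ by the nonzerodivisor $by$.

\item Extend $t$ to a system of parameters $t, a_1, \dots, a_s$ of $A_i''$. For another large $N$ put
\[ A_i = A_i''\langle a_1^N/t, \dots, a_s^N/t \rangle, \qquad B_i = A_i''/(t, a_1^N, \dots, a_s^N). \]
The ring $B_i$ is local and finite over $\QQ$. By \eqref{equa:chart}, the ring $A_i/t$ is a localisation of $B_i[y_1, \dots, y_s]$. In particular $A_i$ is Cohen--Macaulay.
\end{enumerate}
In Steps 2 and 3 the new elements lie in $\m_S$ for all large $N$, by \eqref{equa:arch}. The last part of the proof puts finitely many further lower bounds on each $N$. Set
\[ R = \bigcup_i A_i. \]
This is a local domain dominated by $R_S$, with $R[1/t] = F$.

\emph{The Krull dimension of $R$ is one.}
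The maps $A_{i-1}/t \to B_i \to A_i/t$ show that $R/t = \colim B_i$, so $R/t$ has exactly one prime. The only prime of $R$ not containing $t$ is zero.

\emph{The ring $R$ is coherent.}
For $i \geq 2$, each of the maps
\[ B_{i-1} \to A_{i-1}/t \to A_i'/t \to A_i''/t \to B_i \]
is a composite of flat maps and quotients by regular sequences. So the finite $B_{i-1}$-module $B_i$ has finite flat dimension. As $B_{i-1}$ is artinian and local, $B_i$ is free by the Auslander--Buchsbaum formula. Thus $R/t$ is a filtered colimit of noetherian rings along flat maps, and is a coherent ring. Since $tR$ is principal, $R/t$ is also a coherent $R$-module, and so are its iterated extensions $R/t^m$. A nonzero finitely generated ideal $J \subseteq R$ contains some $t^m$. Both $t^m R$ and $J/t^m R \subseteq R/t^m$ are finitely presented, so $J$ is too.

\emph{The group $K_{-n}(R)$ has $\ZZ$ as a summand.}
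Let $w \in M(R)$. Some power of $z_n$ lies in $tR$, so $w(z_n) > 0$. If the numbers $w(x_{n,0}), \dots, w(x_{n,n})$ were all equal, we would have $w(h_n) \geq w(p_n)$ and so $w(z_n) \leq 0$. These numbers therefore define the second map in
\[ S_n \to M(R) \to \RR^{n+1} \setminus \RR(1, \dots, 1). \]
The first map comes from $S \subseteq M(R)$ and a choice of base points in the other factors of $S$. The composite is the inclusion, which is a homotopy equivalence. So $\tH^{n-1}(S_n) = \ZZ$ is a summand of $\tH^{n-1}(M(R))$, which is $K_{-n}(R)$ by Proposition~\ref{prop:M}.

\emph{The exponents can be chosen so that $NK_{-q}(R) \neq 0$ for all $q \geq 1$.}
By \cite[(0.3), Thm.0.4]{CHWW10}, the weight one summand of $NK_{-q}(R)$ is $H^q_{\cdh}(R, \OO) \otimes_\QQ T\QQ[T]$, where $H^q_{\cdh}(R, \OO) = \colim H^q_{\cdh}(A_i, \OO)$. We show that this colimit is nonzero.

For schemes essentially of finite type over $\QQ$, the groups $H^q_{\cdh}(-, \OO)$ agree with Zariski cohomology in the regular case, and commute with localisation of rings, \cite[\S 6]{CHSW08}. By Hironaka's theorems, resolutions exist and a proper birational map of regular schemes induces isomorphisms on $H^*(-, \OO)$. For a domain $A$ essentially of finite type over $\QQ$, call a class in $H^q_{\cdh}(A, \OO)$ \emph{visible} if its image in $H^q(Y, \OO)$ is nonzero for one, and hence every, resolution $Y \to \Spec A$.

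We first find a class $\beta_q \in H^q_{\cdh}(C_n, \OO)$, where $n = q+1$, that is visible on the local ring at the origin. Put $L = \QQ(z)$. The localisation $C_n \otimes_{\QQ[z]} L$ is the affine cone over the $q$-dimensional hypersurface $X = \{z h_n = p_n\} \subseteq \PP^n_L$. This hypersurface is smooth.\footnote{At a singular point we would have $(n+1) z\, x_{n,j}^{2n+2} = p_n$ for every $j$. Then $p_n \neq 0$, and multiplying these equations gives $((n+1)z)^{n+1} = 1$, which is false in $L$.} The blowup $Y$ of the vertex is a resolution of the cone, and
\[ H^q(Y, \OO) = \bigoplus_{j \geq 0} H^q(X, \OO(j)). \]
Since $\omega_X = \OO(n+1)$, the summand $j = n+1$ is nonzero. It restricts to zero on the exceptional divisor. By the Mayer--Vietoris sequence of the blowup, it lies in the image of $H^q_{\cdh}(C_n \otimes_{\QQ[z]} L, \OO)$. Clearing denominators, we get a class $\beta_q$ on $C_n$ whose image in the cohomology of a resolution is nonzero at the generic point of the $z$-axis. The support of an element of a module is closed, so this image is also nonzero at the origin.

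Now consider Step 1. The product of resolutions of $A_{i-1}$ and $C_i$ localises to a resolution of $A_i'$. By the K\"unneth formula, visible classes on $A_{i-1}$ remain visible on $A_i'$, and if $i \geq 2$ then $\beta_{i-1}$ is visible on $A_i'$. By Lemma~\ref{lemm:visible} below, any finite set of visible classes remains visible through Steps 2 and 3 once the exponents are large. So we can choose the exponents inductively in such a way that $\beta_1, \dots, \beta_{i-1}$ are visible on $A_i$ for every $i$. Then each $\beta_q$ is nonzero in the colimit.
\end{proof}

\begin{lemm} \label{lemm:visible}
Let $(A, \m)$ be a local domain essentially of finite type over $\QQ$, and let $\beta \in H^q_{\cdh}(A, \OO)$ be visible. Let $a_1, \dots, a_s \in \m$ and $b \in A$ be nonzero, with $s \geq 1$. Then for all large $N$, the ideal $\n = (\m, a_1^N/b, \dots, a_s^N/b)$ of $B = A[a_1^N/b, \dots, a_s^N/b]$ is maximal, and $\beta$ is visible on $B_\n$.
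\end{lemm}

\begin{proof}
Choose a resolution $Y \to \Spec A$ such that $(a_1, \dots, a_s)\OO_Y = \OO(-E)$ for a divisor $E$, and $E + \operatorname{div}(b)$ has simple normal crossing support. The finite $A$-module $H^q(Y, \OO)$ injects into its $(a_1, \dots, a_s)$-adic completion. So by the theorem on formal functions, there is an $m \geq 1$ such that $\beta$ has nonzero image in $H^q(mE, \OO_{mE})$.

Let $D$ be the reduced sum of the components of $\operatorname{div}(b)$ not contained in $E$. Let $W \to Y$ be the relative spectrum of the $\OO_Y$-subalgebra of the function field generated by $\OO(D - mE)$. If $\delta$ and $\varepsilon$ are local equations of $D$ and $E$, this algebra is locally
\[ \OO_Y[\varepsilon^m/\delta] = \OO_Y[y]/(y\delta - \varepsilon^m). \]
The local equations $y = 0$ define a closed subscheme of $W$ mapping isomorphically to $mE$. We use it to regard $mE$ as a subscheme of $W$.

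\emph{The scheme $W$ has rational singularities.}
Where $\delta$ or $\varepsilon$ is a unit, $W \to Y$ is an open immersion. Elsewhere, $W$ is locally essentially smooth over a toric hypersurface
\[ y\, u_1 \cdots u_r = u_{r+1}^{e_{r+1}} \cdots u_l^{e_l}. \]
At a singular point of this hypersurface, two of $y, u_1, \dots, u_r$ and one of $u_{r+1}, \dots, u_l$ vanish. So it is regular in codimension one, and hence normal. Normal toric varieties have rational singularities, \cite[Thm.11.4.2]{CLS11}.

\emph{The class survives on $B_\n$.}
Choose $c$ such that $b$ divides $(\delta\varepsilon)^c$ locally on $Y$. Then $b$ divides $\varepsilon^{(m+1)c}$ locally on $W$. For $N \geq (m+1)c + m$, each $a_j^N/b$ is therefore a regular function on $W$ vanishing on $mE$. So $W$ is a $B$-scheme, and
\[ H^q(W, \OO) \to H^q(mE, \OO_{mE}) \]
is a $B$-linear map to a nonzero module killed by the $a_j^N/b$. The ring $B/(a_1^N/b, \dots, a_s^N/b)$ is thus a nonzero quotient of $A$. It follows that $\n$ is maximal, and that the elements of $B \setminus \n$ act invertibly on the target. Hence $\beta$ is nonzero in $H^q(W, \OO)_\n$.

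Let $Y' \to \Spec B_\n$ be a resolution. Choose a resolution $W'$ of $W \times_{\Spec B} \Spec B_\n$ on which the birational map to $Y'$ is defined everywhere. Since $W$ has rational singularities, $H^q(W', \OO) = H^q(W, \OO)_\n$. So $\beta$ is nonzero on $W'$, and therefore on $Y'$.
\end{proof}

\end{document}
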